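\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,tabularx}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{E}

\title{A Short Proof of Consumption Concavity\\ under Conditional Impatience}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the consumption function is concave, poorer households spend more of a windfall than richer ones. Toda (2026) shows that all conditionally impatient finite-horizon saving problems have concave consumption functions exactly when inverse absolute prudence, $-u''/u'''$, is concave. I give a short, self-contained proof of this theorem in its full generality. The optimal plan has the highest initial consumption among feasible plans that satisfy the Euler inequality, and concavity of $-u''/u'''$ makes this inequality survive the averaging of two plans. The proof uses neither backward induction nor approximation of the shocks, and its sufficiency part also covers an infinite horizon.
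\end{abstract}

\section{Introduction}

The effect of a transfer on aggregate spending depends on who receives it. A basic theoretical reason is the concavity of the consumption function, which makes the propensity to spend an extra dollar highest among those who have the least. It is therefore useful to know which preferences generate concavity, and why.

\citet{CarrollKimball1996} obtain concavity from hyperbolic absolute risk aversion (HARA), and \citet{Toda2021} shows that no other preferences suffice if discount factors and returns are arbitrary. Impatient agents are different. \citet{Suen2011} finds that, with a constant discount factor and return satisfying $\beta R\le1$, it is enough for $-u''/u'''$ to be concave. \citet{Toda2026} turns this into a characterization. He lets discount factors, returns, income, and borrowing limits all be random, subject to $\E_t[\beta_{t+1}R_{t+1}]\le1$, and proves that concavity of $-u''/u'''$ is both necessary and sufficient.

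His proof, like Suen's, studies how the Euler equation aggregates consumption across future states. It relates the concavity of an $N$-state aggregator to that of an auxiliary function, relates the auxiliary function to $-u''/u'''$, passes to general distributions by truncation and approximation, and then carries concavity backward through time. In this paper, I prove the same theorem without these four steps.

The idea is to average two optimal plans. If the plans have marginal utilities $m_1$ and $m_2$ at some date and state, then their average with weights $\alpha_1,\alpha_2$ has marginal utility
\begin{equation*}
M(m_1,m_2)=u'\bigl(\alpha_1(u')^{-1}(m_1)+\alpha_2(u')^{-1}(m_2)\bigr).
\end{equation*}
This is a function of two variables, however many states there are. Differentiating it twice shows that it is concave for all weights exactly when $-u''/u'''$ is concave. In that case a tangent plane to $M$ shows that the average plan inherits the Euler inequality. A feasible plan that obeys the Euler inequality cannot start with more consumption than the optimal plan. Hence optimal consumption at average wealth is at least average consumption, which is concavity. Conversely, in a one-period problem with two states, concavity of consumption yields the inequality that defines concavity of $M$.

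The theorem is due to \citet{Toda2026}, and my contribution is the proof. The use of a function such as $M$ comes from the theory of quasi-arithmetic means, where the closest calculation I know is in \citet{PalesPasteczka2026}. The test problem for necessity is a two-state case of Toda's.

Section~\ref{sec:model} sets up the problem, states the theorem, and compares the proof with earlier arguments. Section~\ref{sec:conclusion} sums up. The appendix contains the complete proof, which relies on none of the cited results.

\section{Optimal saving and the concavity theorem}\label{sec:model}

\subsection{Optimal saving problem}\label{subsec:problem}

The setting is that of \citet{Toda2026}. Dates are $t=0,\dots,T$ with $T<\infty$. Information is described by a filtration $\{\mathcal F_t\}$ on a probability space, and $\E_t$ is expectation conditional on $\mathcal F_t$. The primitives are adapted processes: a discount factor $\beta_t>0$, a gross return $R_t>0$, income $Y_t\ge0$, and a borrowing limit $b_t\in[0,\infty]$ with $b_T=0$. Put $B_0=1$ and $B_t=\beta_1\cdots\beta_t$.

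A \emph{plan} is an adapted consumption process $(c_t)$. Given initial wealth $w$, it determines savings by
\begin{equation}
s_0=w-c_0,\qquad s_t=R_ts_{t-1}+Y_t-c_t\quad(t\ge1). \label{eq:budget}
\end{equation}
The plan is \emph{feasible from $w$} if, at every date, $s_t\ge-b_t$ and $c_t$ belongs to the domain $C$ of the utility function $u$. It is \emph{optimal from $w$} if it maximizes
\begin{equation}
\E_0\sum_{t=0}^TB_tu(c_t) \label{eq:objective}
\end{equation}
over such plans. Relations between random variables are understood almost surely.

\begin{asmp}[Utility]\label{asmp:utility}
The function $u$ has three continuous derivatives on a nonempty open interval $C$, and their signs are $u'>0$, $u''<0$, and $u'''>0$. Marginal utility tends to $\infty$ at the lower end of $C$ and to $0$ at the upper end.
\end{asmp}

After a history $\omega$ at date $t$, the agent faces a continuation problem of the same form under the conditional law of the primitives. Let $D_t(\omega)$ be the set of wealth levels from which this problem has an optimal plan. The date-$t$ \emph{consumption function} assigns to each $w\in D_t(\omega)$ the first consumption of that plan, which is unique by strict concavity. As in \citet{Toda2026}, the problems under consideration are those in which each $D_t(\omega)$ is a nonempty interval and expectations are finite. The only finiteness I use is that of \eqref{eq:objective} at an optimal plan.

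\subsection{Main result}\label{subsec:result}

\begin{defn}[Conditional impatience]
A problem is \emph{conditionally impatient} if
\begin{equation}
\E_t[\beta_{t+1}R_{t+1}]\le1\qquad\text{for all }t<T. \label{eq:impatience}
\end{equation}
\end{defn}

Write $\psi\coloneqq-u''/u'''>0$ for \emph{inverse absolute prudence}, the reciprocal of the index of \citet{Kimball1990}.

\begin{thm}[Concavity characterization; \citealp{Toda2026}]\label{thm:main}
Let Assumption~\ref{asmp:utility} hold. Then all conditionally impatient optimal saving problems have concave consumption functions if and only if $\psi$ is concave on $C$.
\end{thm}

The shocks may have any support and any dependence, and the borrowing limits may be random or infinite.

\subsection{Related literature}\label{subsec:literature}

The only earlier proof of Theorem~\ref{thm:main} that I know is that of \citet{Toda2026}, whose sufficiency part develops the method of \citet{Suen2011}. Table~\ref{tab:comparison} sets it beside the present one.

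\begin{table}[!htb]
\centering
\caption{Two proofs of Theorem~\ref{thm:main}.}
\label{tab:comparison}
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{0.17\textwidth}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}p{0.33\textwidth}@{}}
\toprule
Step & \citet{Toda2026} & This paper\\
\midrule
Curvature & Aggregator in $N$ variables, reduced to $\Phi=[(u'')^2/u''']\circ(u')^{-1}$ & One function of two variables\\
Link to $\psi$ & Separate lemma using absolute continuity and almost-everywhere derivatives & No separate step; $\psi$ appears in \eqref{eq:second}\\
General shocks & Rescaling of weights, simple functions, truncation, dominated convergence & One tangent plane, \eqref{eq:tangent}\\
Dynamics & Backward induction, inversion of the wealth map, cases for the constraint & One comparison of plans\\
Necessity & $N$-state problems and a concavity-transfer lemma & Two states and the chain \eqref{eq:chain}\\
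\bottomrule
\end{tabularx}
\end{table}

The curvature calculation has a long history. Convexity of quasi-arithmetic means is treated in \citet[\S3.16]{HLP1952}, \citet{Chudziak2019}, and \citet{PalesPasteczka2020}, and \citet{BenTalTeboulle1986} characterize concave certainty equivalents. A standard device in this area restates an inequality between means as the concavity of a function of two variables. In particular, \citet[Theorem~4.1]{PalesPasteczka2026} characterize subadditive means by differentiating $f(f^{-1}(m_1)+f^{-1}(m_2))$ twice. Lemma~\ref{lem:mean} is the same calculation with a weighted average in place of the sum, and I do not claim it as new. Here it is applied directly to consumption plans, so that no theorem about certainty equivalents is needed.

The comparison of plans in Lemma~\ref{lem:maximal} follows the pattern of Perron's method, in which a solution is the largest subsolution. Its recursive counterpart is the monotonicity of the time-iteration operator, used for example by \citet*{MaStachurskiToda2020}. Deriving the concavity of a policy from a convexity property of first-order inequalities is also close in spirit to the quasi-concave differences of \citet{Jensen2018}. The argument below works with whole plans and needs neither an operator nor a value function.

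\section{Conclusion}\label{sec:conclusion}

Optimal current consumption is the largest that is compatible with the budget, the borrowing limits, and the Euler inequalities. Under conditional impatience and concave inverse absolute prudence, these restrictions define a convex set of pairs of initial wealth and plans. The consumption function is the upper boundary of a projection of this set, which explains its concavity. The same description explains why the horizon, the borrowing limits, and the support of the shocks play no role.

\appendix

\section{Proofs}\label{sec:proofs}

Assumption~\ref{asmp:utility} is in force throughout. A continuation of a conditionally impatient problem is again such a problem. It therefore suffices to study the date-$0$ consumption function, denoted by $c(w)$, with $\mathcal F_0$ trivial and $\E=\E_0$.

Let $\phi\coloneqq u'$. It is a decreasing bijection from $C$ onto $(0,\infty)$, both $\phi$ and $\phi^{-1}$ are twice continuously differentiable, and $\psi=-\phi'/\phi''$. \emph{Weights} are numbers $\alpha_1,\alpha_2>0$ with sum one, and a bar denotes the weighted average, as in $\bar x=\alpha_1x_1+\alpha_2x_2$. Given weights, define $M:\R^2_{++}\to(0,\infty)$ by
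\begin{equation}
M(\phi(x_1),\phi(x_2))\coloneqq\phi(\bar x),\qquad x_1,x_2\in C. \label{eq:M}
\end{equation}

\subsection{Two lemmas}

The first lemma is the calculation from the theory of means discussed in Section~\ref{subsec:literature}.

\begin{lem}[Marginal utility of an average]\label{lem:mean}
If $\psi$ is concave, then $M$ is concave for all weights. Conversely, if $M$ is concave on $K\coloneqq\{m\in\R^2:m_1>m_2>0\}$ for all weights, then $\psi$ is concave.
\end{lem}

\begin{proof}
Let $m$ move along a line at constant velocity, put $x_i=\phi^{-1}(m_i)$, and denote derivatives along the line by dots. At any given point, the numbers $v_i\coloneqq\dot x_i=\dot m_i/\phi'(x_i)$ can be chosen freely. From $0=\ddot m_i=\phi''(x_i)v_i^2+\phi'(x_i)\ddot x_i$ we get $\ddot x_i=v_i^2/\psi(x_i)$. Differentiating $M=\phi(\bar x)$ twice then gives
\begin{equation}
\ddot M=\phi''(\bar x)\bar v^2+\phi'(\bar x)\sum_i\alpha_i\ddot x_i
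=|\phi'(\bar x)|\left(\frac{\bar v^2}{\psi(\bar x)}-\sum_i\frac{\alpha_iv_i^2}{\psi(x_i)}\right). \label{eq:second}
\end{equation}
If $\psi$ is concave, the Cauchy--Schwarz inequality yields
\begin{equation*}
\bar v^2\le\left(\sum_i\alpha_i\psi(x_i)\right)\sum_i\frac{\alpha_iv_i^2}{\psi(x_i)}\le\psi(\bar x)\sum_i\frac{\alpha_iv_i^2}{\psi(x_i)},
\end{equation*}
so $\ddot M\le0$ on every line. For the converse, take any $x_1<x_2$ in $C$, so that $m$ lies in the open set $K$, and choose $v_i=\psi(x_i)>0$. Then $\ddot M\le0$ reads $\bar v^2/\psi(\bar x)\le\bar v$, that is, $\sum_i\alpha_i\psi(x_i)\le\psi(\bar x)$.
\end{proof}

The second lemma concerns the \emph{Euler inequality}
\begin{equation}
\E_t[\beta_{t+1}R_{t+1}\phi(c_{t+1})]\le\phi(c_t)\qquad\text{for all }t<T. \label{eq:euler}
\end{equation}
Its first part is the textbook first-order condition, proved here for completeness.

\begin{lem}[Maximality of optimal consumption]\label{lem:maximal}
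Let $(c_t^*)$ be optimal from $w$.
\begin{enumerate}
\item\label{item:euler} The plan $(c_t^*)$ satisfies \eqref{eq:euler}.
\item\label{item:maximal} If $(c_t)$ is feasible from $w$ and satisfies \eqref{eq:euler}, then $c_0\le c_0^*$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{item:euler} On any $\mathcal F_t$-event where $c_t^*-\epsilon\in C$, the agent can save an extra $\epsilon>0$ and consume the proceeds at $t+1$, or leave them unspent if $c_{t+1}^*+\epsilon R_{t+1}\notin C$. Savings never fall, so this is feasible. Let $G_\epsilon\ge0$ be the resulting gain in date-$(t+1)$ utility. Then
\begin{equation*}
\E_t[\beta_{t+1}G_\epsilon]\le u(c_t^*)-u(c_t^*-\epsilon)\quad\text{on }\{c_t^*-\epsilon\in C\};
\end{equation*}
otherwise it would pay to deviate on a non-null event where this fails and $B_t$ times the right-hand side is bounded. Divide by $\epsilon=1/n$ and let $n\to\infty$. Since $C$ is open, $G_\epsilon/\epsilon\to R_{t+1}\phi(c_{t+1}^*)$, and Fatou's lemma gives \eqref{eq:euler}.

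\medskip
\noindent\ref{item:maximal} Suppose $d_0\coloneqq c_0-c_0^*>0$. Modify the optimal plan by consuming $d_0$ more at date $0$ and repaying this debt as fast as possible out of consumption in excess of $c_t$. Formally, define the repayment $p_t\ge0$ and the remaining debt $d_t\ge0$ by
\begin{equation*}
p_t\coloneqq\min\{R_td_{t-1},(c_t^*-c_t)^+\},\qquad d_t\coloneqq R_td_{t-1}-p_t\qquad(t\ge1),
\end{equation*}
and set $\hat c_0\coloneqq c_0$ and $\hat c_t\coloneqq c_t^*-p_t$.

The new plan is feasible. Indeed, $\hat c_t$ lies between $c_t$ and $c_t^*$, hence in $C$, and its savings are $\hat s_t=s_t^*-d_t$ by \eqref{eq:budget}. If $d_t=0$, then $\hat s_t=s_t^*\ge-b_t$. If $d_t>0$, the debt has never been cleared, so $p_j=(c_j^*-c_j)^+$ for $1\le j\le t$. Then $\hat c_j\le c_j$ for all $j\le t$, and $\hat s_t\ge s_t\ge-b_t$.

The new plan is also better. For $t\ge1$, we have $\hat c_t\ge c_t$ whenever $p_t>0$, so the utility loss satisfies $0\le u(c_t^*)-u(\hat c_t)\le\phi(c_t)p_t$. Put $a_t\coloneqq\E[B_t\phi(c_t)d_t]\ge0$. By \eqref{eq:euler},
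\begin{equation*}
\E[B_t\phi(c_t)p_t]+a_t=\E[B_{t-1}d_{t-1}\,\beta_tR_t\phi(c_t)]\le a_{t-1}.
\end{equation*}
All these terms are finite because $a_0$ is. Summing over $t\ge1$ bounds the expected discounted loss by $a_0=\phi(c_0)d_0$. By strict concavity, this is less than the date-$0$ gain $u(c_0)-u(c_0^*)$, which contradicts optimality.
\end{proof}

\subsection{The characterization theorem}

For necessity, I use a two-state case of the one-period problems constructed by \citet{Toda2026}. The monotonicity step in \eqref{eq:chain} also appears in his concavity-transfer lemma.

\begin{prop}[Necessity]\label{prop:necessity}
Suppose the consumption function is concave in every two-state problem with $T=1$, $b_0=\infty$, and $\beta_1R_1=1$. Then $\psi$ is concave.
\end{prop}

\begin{proof}
Fix weights, and let $m=(m_1,m_2)$ be any $K$-valued random vector on two states. By Lemma~\ref{lem:mean}, it suffices to show $M(\E m)\ge\E M(m)$. Put $X_i\coloneqq\phi^{-1}(m_i)$, so that $X_1<X_2$, and define the date-$1$ primitives by
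\begin{equation*}
R\coloneqq X_2-X_1,\qquad\beta\coloneqq1/R,\qquad Y\coloneqq X_1-R\sigma_1,
\end{equation*}
where the constant $\sigma_1$ is so negative that $Y\ge0$ in both states. With $\sigma_2\coloneqq\sigma_1+1$, we have $R\sigma_i+Y=X_i$ for $i=1,2$.

The agent maximizes the concave function $u(w-s)+\E[\beta u(Rs+Y)]$ over an open interval, so saving $s$ is optimal from $w$ exactly when
\begin{equation}
\phi(w-s)=\E\phi(Rs+Y). \label{eq:foc}
\end{equation}
This determines $w$ as a continuous function of $s$ on the interval where $Rs+Y\in C$ in both states. Thus $D_0$ is a nonempty interval, as is $D_1=C$, and the problem is admissible.

By \eqref{eq:foc}, consumption $x_i\coloneqq\phi^{-1}(\E m_i)$ is optimal from wealth $x_i+\sigma_i$. At $w=\bar x+\bar\sigma$, concavity therefore gives $c(w)\ge\bar x$, so optimal saving satisfies $s\le\bar\sigma$. Since $\phi$ is decreasing,
\begin{equation}
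M(\E m)=\phi(\bar x)\ge\phi(c(w))=\E\phi(Rs+Y)\ge\E\phi(R\bar\sigma+Y)=\E M(m), \label{eq:chain}
\end{equation}
as required.
\end{proof}

\begin{prop}[Sufficiency]\label{prop:sufficiency}
If $\psi$ is concave, then the consumption function of every conditionally impatient problem is concave.
\end{prop}

\begin{proof}
Fix weights and wealth levels $z_1,z_2\in D_0$, and let $(c_{1,t})$ and $(c_{2,t})$ be optimal from them. Since \eqref{eq:budget} is affine and $C$ is an interval, the average plan $(\bar c_t)$ is feasible from $\bar z\in D_0$. Its marginal utility is $\phi(\bar c_t)=M(\mu_t)$, where $\mu_t\coloneqq(\phi(c_{1,t}),\phi(c_{2,t}))$.

Fix $t<T$. By Lemma~\ref{lem:mean}, $M$ lies below its tangent plane at $\mu_t$:
\begin{equation}
0<M(m)\le\kappa+k\cdot m\qquad\text{for all }m\in\R^2_{++}, \label{eq:tangent}
\end{equation}
where $k\coloneqq\nabla M(\mu_t)$ and $\kappa\coloneqq M(\mu_t)-k\cdot\mu_t$ are $\mathcal F_t$-measurable. An affine function that is positive on $\R^2_{++}$ has nonnegative coefficients, so $\kappa\ge0$ and $k\ge0$. Conditional impatience \eqref{eq:impatience} and the Euler inequalities of the two optimal plans, from Lemma~\ref{lem:maximal}\ref{item:euler}, now give
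\begin{align*}
\E_t[\beta_{t+1}R_{t+1}M(\mu_{t+1})]
&\le\kappa\E_t[\beta_{t+1}R_{t+1}]+k\cdot\E_t[\beta_{t+1}R_{t+1}\mu_{t+1}]\\
&\le\kappa+k\cdot\mu_t=M(\mu_t).
\end{align*}
Thus $(\bar c_t)$ satisfies \eqref{eq:euler}, and Lemma~\ref{lem:maximal}\ref{item:maximal} yields
\begin{equation*}
c(\bar z)\ge\bar c_0=\alpha_1c(z_1)+\alpha_2c(z_2).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problems in Proposition~\ref{prop:necessity} are conditionally impatient, which proves necessity. Proposition~\ref{prop:sufficiency}, applied to each continuation problem, proves sufficiency.
\end{proof}

The following by-products are not needed for the theorem.

\begin{rem}[Infinite horizon]
Lemma~\ref{lem:maximal} and Proposition~\ref{prop:sufficiency} never use the terminal date. They hold for $T=\infty$, provided that lifetime utility under each optimal plan converges to an integrable random variable and the wealth domain is an interval. No transversality condition enters, because the losses summed in Lemma~\ref{lem:maximal}\ref{item:maximal} are nonnegative and every partial sum has expectation at most $a_0$.
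\end{rem}

\begin{rem}[HARA utility]
Conditional impatience is used only to bound the term that multiplies $\kappa$. For HARA utility, $\psi$ is affine and $M$ is a weighted power mean or geometric mean. Then $M$ is homogeneous of degree one, so $\kappa=0$ and \eqref{eq:impatience} can be dropped. Under Assumption~\ref{asmp:utility}, this recovers the theorem of \citet{CarrollKimball1996} in the form given by \citet{Toda2026}.
\end{rem}

\end{document}
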